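\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,parskip,a4}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Enriques surfaces of base change type and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulek and Sch\"utt constructed Enriques surfaces from rational elliptic surfaces by quadratic base change. We prove that an Enriques surface arises in this way exactly when it contains a rational curve which is not numerically divisible by two. This is automatic once the K3 cover has Picard number at least $13$, and the bound is sharp. The construction comes in nine-dimensional families indexed by an integer $M\geq 1$, the first of which was known to be unirational. We show that they are unirational for $M\leq 38$, not uniruled for $M\geq 79$, and of general type for $M\geq 127$.
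\end{abstract}

\maketitle

\section{Introduction}

An elliptic fibration on an Enriques surface has no section, but it may acquire one on the K3 cover. Extending work of Kond\=o \cite{K1}, Hulek and Sch\"utt \cite{HS} built such Enriques surfaces from three ingredients: a rational elliptic surface, a quadratic base change, and a section of the quadratic twist. They characterised the outcome by the existence of a rational bisection which splits on the cover. For every $M\geq1$ they obtained a nine-dimensional family $\MM_M$. They gave a rational parametrisation of $\MM_1$, and noted that their equation has no evident solution for $M>1$ \cite[\S3.8]{HS}.

This paper is concerned with the reach of that construction. Our first aim is to decide which Enriques surfaces it produces. We show that the bisection can be replaced by any rational curve which is not numerically divisible by two. It follows that \emph{every} Enriques involution on a K3 surface of Picard number at least $13$ is of base change type. For Picard number $12$ there are exceptions, and on each of them the Brauer group pulls back to zero (Theorem \ref{Thm:char}).

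Our main result concerns the birational type of the families (Theorem \ref{Thm:main}). We extend unirationality from $M=1$ to all $M\leq38$ and to $M=40,41,43$. On the other hand, no rational parametrisation exists for $M\geq79$, nor for nine smaller values starting with $61$, because then $\MM_M$ carries a canonical form. For $M\geq127$ it is of general type. For large $M$ the same holds for its image in the moduli space of Enriques surfaces. The classification is not complete: unirationality remains undecided for $28$ values of $M$, listed in Remark \ref{Rem:open}.

The N\'eron--Severi lattices of these families were determined by Ohashi \cite{O}. Dolgachev and Kond\=o proved that the locus of nodal Enriques surfaces, which is the image of $\MM_1$, is rational \cite{DK}. More recently Pesatori constructed the families without lattice theory and studied their rational curves \cite{P1}, \cite{P2}. We know of no earlier result on their birational type for $M>1$. The closest work is that of Fortuna, Hoff and Mezzedimi \cite{FM}, \cite{FHM} on the $17$-dimensional moduli spaces of elliptic K3 surfaces of Picard number three, and that of Gritsenko and Hulek on polarised Enriques surfaces \cite{GH}.

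As in \cite{FM}, \cite{FHM}, we parametrise K3 surfaces by first choosing a curve on them. Here this has to be done equivariantly, and one projective model serves the whole range. In the other direction we use quasi pull-backs of a Borcherds product, a method due to \cite{BKPS}, \cite{K2}, \cite{GHS1}. The usual product of weight $12$ is too heavy for dimension nine. We replace it by a product of weight $8$ from \cite{Sch}, at the price of an extra argument at the cusps.

Section \ref{s:prel} recalls the construction, and Section \ref{s:char} characterises the resulting surfaces. Section \ref{s:moduli} describes the moduli spaces and states the main theorem. Its two halves are proved in Sections \ref{s:uni} and \ref{s:forms}.

\section{The base change construction}
\label{s:prel}

We work over $\C$ and refer to \cite{BHPV} for the standard theory of K3 and Enriques surfaces. Throughout, $\pi:X\to Y=X/\tau$ is the K3 cover of an Enriques surface. Rational curves are integral, but may be singular. We write $U$ for the hyperbolic plane, $E_8$ for the positive-definite root lattice, and $+$ for orthogonal sums.

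\subsection{The involutions}

Let $S$ be a rational elliptic surface with section. Let $f:\PP^1\to\PP^1$ have degree two, and assume that the pull-back of $S$ is an elliptic K3 surface $\varphi:X\to\PP^1$. We denote its fibre by $F$ and its zero section by $O$. The deck transformation $\imath$ gives a Nikulin involution $\jmath=\imath\circ(-1)$. A section $P$ which is inverted by $\imath$ gives a further involution $\tau$, namely translation by $-P$ followed by $\imath$. It exchanges $O$ and $P$. If $\tau$ acts freely, then $\tau$ and $Y$ are said to be \emph{of base change type}.

\begin{Proposition}[{\cite[\S3.5, Prop.~3.1]{HS}}]
\label{Prop:HS}
An Enriques surface is of base change type if and only if it has an elliptic fibration with a rational bisection whose preimage on the K3 cover consists of two sections.
\end{Proposition}

\subsection{The families}
\label{ss:fam}

By \cite[\S3.7]{HS}, for each $M\geq1$ there is an irreducible nine-dimensional family of such triples $(S,f,P)$ whose very general member satisfies
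\begin{equation}
\label{eq:NS}
\NS(X)=U+E_8(-2)+\langle-4M\rangle.
\end{equation}
For this member all fibres of $\varphi$ are irreducible. We write divisor classes as triples
\[
D=(n,m,v),\qquad D\cdot F=n,\qquad D^2=2nm-|v|^2,
\]
where $v$ lies in the Mordell--Weil lattice $E_8(2)+\Z p$ and $|p|^2=4M$. Thus
\[
F=(0,1,0),\qquad O=(1,-1,0),\qquad P=(1,2M-1,p).
\]
These classes span $\Sigma=U+\langle-4M\rangle$. The involution $\jmath$ acts as $1$ on $\Sigma$ and as $-1$ on $E_8(-2)$.

\section{Enriques surfaces of base change type}
\label{s:char}

We start by removing the fibration from Proposition \ref{Prop:HS}.

\begin{Theorem}
\label{Thm:char}
For an Enriques surface $Y$ the following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ is of base change type;
\item $Y$ contains a rational curve which is not divisible by two in $\Num(Y)$;
\item the image of $\pi_*:\NS(X)\to\Num(Y)$ is larger than $2\Num(Y)$.
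\end{enumerate}
These conditions hold if $\rho(X)\geq13$. They also hold if $\rho(X)=12$ and $\pi^*\Br(Y)\neq0$. They fail for the very general member of an eight-dimensional family with $\rho(X)=12$.
\end{Theorem}

\subsection{Proof of the equivalence}

A bisection meets a half-fibre once, so (i) implies (ii). The normalisation of a rational curve lifts to $X$, so (ii) implies (iii).

Assume (iii). If $Y$ contains a smooth rational curve, then some elliptic fibration has a smooth rational bisection by \cite{Co}. This bisection splits, and (i) follows. Otherwise every primitive isotropic class is, up to sign, the class of a half-fibre. Such classes generate the unimodular lattice $\Num(Y)=U+E_8(-1)$. Hence there are a half-fibre $E$ and a class $D\in\NS(X)$ such that $\pi_*D\cdot E$ is odd.

The induced fibration on $X$ has fibre class $\pi^*E$, on which $D$ has odd degree. A class $L$ on $Y$ with $L\cdot E=1$ pulls back to a class of degree two. So the generic fibre has a divisor of degree one, and by Riemann--Roch there is a section. This section is not $\tau$-invariant, since $\PP^1$ has no free involution. Its image is a bisection as in Proposition \ref{Prop:HS}. \qed

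\subsection{Proof of the bounds}

Consider the Tate cohomology of $\langle\tau\rangle$ with coefficients in $\Pic(X)=\NS(X)$. The invariant sublattice is $\pi^*\Num(Y)$, of rank $10$, and $\pi^*\pi_*=1+\tau^*$. Therefore
\[
\hat H^0=\Num(Y)/\pi_*\NS(X),\qquad \#\hat H^0/\#\hat H^1=2^{20-\rho(X)},
\]
the second formula being the Herbrand quotient. If (iii) fails, then $\#\hat H^0=2^{10}$, and so $\#\hat H^1=2^{\rho(X)-10}$.

The norm $\pi_*:\Pic(X)\to\Pic(Y)$ takes anti-invariant classes to $\{0,K_Y\}$. Hence $\ker(\pi_*)/(1-\tau^*)\Pic(X)$ has index at most two in $\hat H^1$. By Beauville \cite[Prop.~4.1]{Be}, this subgroup is isomorphic to the kernel of $\Z/2\Z=\Br(Y)\to\Br(X)$. We conclude that $\rho(X)\leq12$, with equality only if $\pi^*\Br(Y)=0$.

It remains to give the examples. The anti-invariant part of $H^2(X,\Z)$ is
\[
\Lambda^-=U+U(2)+E_8(-2).
\]
Let $e_1,e_2$ be the standard basis of $U$, and let $a_1,a_2\in E_8(-2)$ be orthogonal of square $-4$. Then $e_1+a_1$ and $e_2+a_2$ span a primitive negative-definite sublattice $K$ of discriminant $15$ without $(-2)$-vectors. By surjectivity of the period map, a very general point of the eight-dimensional period domain of $K^\perp\subset\Lambda^-$ gives an Enriques surface with $\NS(X)\cap\Lambda^-=K$. The group $\NS(X)/(\pi^*\Num(Y)+K)$ is killed by two and embeds into $K^\vee/K$. Hence it vanishes, and (iii) fails. \qed

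\section{Moduli}
\label{s:moduli}

Let $\MM_M$ be the moduli space of the triples $(S,f,P)$ from \ref{ss:fam}. Let $\EE_M$ be the divisor in the moduli space of Enriques surfaces swept out by the quotients $Y$. Both are considered up to birational equivalence, and $p_g$ refers to a smooth projective model.

\subsection{The main result}

\begin{Theorem}
\label{Thm:main}
\begin{enumerate}[(i)]
\item $\MM_M$ and $\EE_M$ are unirational for $M\leq38$ and for $M=40,41,43$.
\item We have $p_g(\MM_M)>0$ for $M\geq79$ and for
\[
M=61,\ 66,\ 68,\ 69,\ 70,\ 73,\ 75,\ 76,\ 77.
\]
In particular, $\MM_M$ is not uniruled in these cases.
\item $\MM_M$ is of general type for all $M\geq117$ other than possibly $122$ and $126$, and for
\[
M=85,\ 93,\ 100,\ 101,\ 102,\ 106,\ 109,\ 111,\ 112,\ 115.
\]
\item $\EE_M$ is of general type for all sufficiently large $M$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
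\label{Rem:open}
The theorem decides whether $\MM_M$ is unirational except for
\[
M=39,\ 42,\ 44\text{--}60,\ 62\text{--}65,\ 67,\ 71,\ 72,\ 74,\ 78.
\]
\end{Remark}

\subsection{Periods}

The lattice \eqref{eq:NS} has a unique primitive embedding into $3U+2E_8(-1)$ by \cite[Thm.~1.14.4]{N}. To realise it, place $\langle-4M\rangle$ in the second copy of $U$ and $E_8(-2)$ diagonally in $2E_8(-1)$. The orthogonal complement is
\[
T=L_0+\Z h,\qquad L_0=U+E_8(-2),\qquad h^2=4M,
\]
and $\Sigma^\vee/\Sigma$ is glued to the subgroup of $T^\vee/T$ generated by $h/4M$. Let $\DD$ be a component of the period domain of $T$, and let $O^+(T)$ be its stabiliser. For $\delta=1,2$ put
\[
\Gamma'_\delta=\Bigl\{g\in O^+(T):\ g\Bigl(\frac{\delta h}{4M}\Bigr)\equiv\frac{\delta h}{4M}\bmod T\Bigr\},\qquad \Gamma_\delta=\pm\Gamma_\delta'.
\]

\begin{Lemma}
\label{Lem:periods}
$\MM_M$ is birational to $\Gamma_1\backslash\DD$, and $\EE_M$ is birational to $\Gamma_2\backslash\DD$. Moreover $\MM_{k^2M}$ dominates $\MM_M$ for every $k\geq1$.
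\end{Lemma}

\begin{proof}
The isometry $-1$ of the summand $U\subset T$ exchanges the two components of the period domain and acts trivially on $T^\vee/T$. So it suffices to consider $\DD$.

A very general triple amounts to the surface $X$ with the classes $F,O,P$, since these determine the action of $\imath$ on cohomology. As $\Sigma$ contains the ample class $O+3F$, the Torelli theorem identifies isomorphisms of triples with Hodge isometries which are the identity on $\Sigma$. The group $O(E_8)$ surjects onto the orthogonal group of the discriminant form of $E_8(-2)$. Hence an isometry of $T$ extends in this way exactly when it fixes $h/4M$ modulo $T$. This gives the first claim.

The anti-invariant part of $\NS(X)$ for $\tau$ is generated by $P-O\in\Sigma$, of square $-4M$. Comparing discriminants, $T+\Z(P-O)$ has index $2M$ in $\Lambda^-$. The glue group is therefore the subgroup of order $2M$ of $\Sigma^\vee/\Sigma$, which corresponds to $\langle h/2M\rangle$. So an isometry of $T$ extends to $\Lambda^-$ exactly when it acts as $\pm1$ on $h/2M$. The second claim follows from the Torelli theorem for Enriques surfaces.

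For the last claim, identify the lattice for $k^2M$ with $L_0+\Z kh\subset T$. An isometry of this sublattice which fixes the class of $h/4kM$ preserves $T$ and fixes the class of $h/4M$.
\end{proof}

\section{Unirational families}
\label{s:uni}

In this section we prove Theorem \ref{Thm:main} (i). The idea is to embed the fibres of $X$ as intersections of two quadrics, and to recover the quadrics by linear algebra from a curve $Z\subset X$ of small genus.

By Lemma \ref{Lem:periods} we may assume $M\geq10$. Let $X$ be a member of $\MM_M$ satisfying \eqref{eq:NS}.

\subsection{Linear systems of small degree}

\begin{Lemma}
\label{Lem:small}
Let $D=(n,m,p)$ with $n\geq2$.
\begin{enumerate}[(a)]
\item Assume $2M\geq n^2$ and $D^2<16M/n^2-8$. If $D^2\leq-4$, then $|D|$ is empty. If $-2\leq D^2<2n-2$, then $|D|$ is non-empty and all its members are integral.
\item If $n=5$ and $D^2>0$, then $D$ is nef.
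\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Write a member of $|D|$ as $kF+C_1+\dots+C_r$, with integral horizontal curves $C_i=(n_i,m_i,v_i)$. Expanding the squares gives
\[
\frac{D^2}{n}=2k+\sum_{i=1}^r\frac1{n_i}\Bigl(C_i^2+\Bigl|v_i-\frac{n_i}{n}p\Bigr|^2\Bigr).
\]
If $r\geq2$, then $0<n_i<n$, so each bracket is at least $4M/n^2-2\geq0$. Since $n\sum1/n_i\geq4$, we obtain $D^2\geq16M/n^2-8$, against the assumption. Thus $r=1$ and $D^2=C_1^2+2kn\geq2kn-2$. Together with Riemann--Roch, this gives both statements.

(b) The class $D$ is effective. A curve $C$ with $D\cdot C<0$ would be a $(-2)$-curve contained in $D$, so $c=C\cdot F$ satisfies $1\leq c\leq5$. If $c=5$, then $(D-C)^2\leq0$, whence $2D\cdot C\geq D^2-2\geq0$. If $c<5$, then $cD-5C$ is orthogonal to $F$ and has non-zero $p$-coordinate. Its square is thus at most $-4M$, and
\[
10c\,D\cdot C\geq c^2D^2-50+4M>-10.
\]
Again $D\cdot C\geq0$.
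\end{proof}

\begin{Lemma}
\label{Lem:smooth}
Let $D\in\Sigma$ be effective, and assume that all members of $|D|$ are integral. Then $|D|$ has a smooth $\jmath$-invariant member.
\end{Lemma}

\begin{proof}
Let $X'$ be the K3 surface resolving $X/\jmath$, with exceptional curves $E_1,\dots,E_8$. Choose a non-zero eigenspace of $\jmath$ on $H^0(X,D)$. Let $Z$ be the divisor of a general element, and $Z'\subset X'$ the strict transform of its image. The multiplicity of $Z$ at the $i$-th fixed point is $\mu_i=Z'\cdot E_i$.

By generality each $\mu_i$ is minimal within the eigenspace. Hence the eigenspace is identified both with $H^0(X',Z')$ and with $H^0(X',Z'+E_i)$. As $Z'$ is integral, Riemann--Roch gives
\[
Z'^2/2+2=h^0(Z')=h^0(Z'+E_i)\geq Z'^2/2+\mu_i+1.
\]
So $\mu_i\leq1$. The general member of $|Z'|$ is smooth by \cite{SD}, so $Z$ is smooth away from the fixed points as well.
\end{proof}

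\subsection{Intersections of two quadrics}

Put
\[
H=(4,0,p),\qquad N=2H+(M+2)F=(8,M+2,2p).
\]
The bundle $V=\varphi_*\OO_X(H)$ has rank $4$, and degree $-2M-2$ by Riemann--Roch. All fibres of $\varphi$ are integral. Hence $H$ embeds $X$ into $\PP=\operatorname{Proj}\Sym V$, and each fibre becomes a complete intersection of two quadrics. We also write $F,H,N$ for the corresponding classes on $\PP$, so that $-K_\PP=2N$. A linearisation of $\OO_X(H)$ extends $\jmath$ to $\PP$.

\begin{Lemma}
\label{Lem:quadrics}
The surface $X\subset\PP$ is cut out by two $\jmath$-eigenvectors in $H^0(\PP,N)$, and $H^0(\PP,N)\to H^0(X,N)$ is surjective.
\end{Lemma}

\begin{proof}
Let $W$ be the kernel of the surjection $\Sym^2V\to\varphi_*\OO_X(2H)$. Splitting $W$ and applying adjunction, we find that $X$ is the complete intersection of divisors of classes $N-kF$ and $N+kF$ for some $k\geq0$. If $k=0$, then $W(M+2)\cong\OO_{\PP^1}^2$, and both claims follow.

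Suppose $k\geq1$, and let $Q$ be the first divisor. The discriminant of this quadric bundle has degree $4-4k\leq0$. If it vanishes identically, then the generic fibre of $Q$ is a cone of rank three. Its ruling is defined over $\C(t)$ by Tsen's theorem, and makes $H$ divisible by two modulo $F$. This is impossible, since $H$ has $p$-coordinate $1$.

So $k=1$ and all fibres of $Q$ are smooth. Then $Q$ is a fibre product of two $\PP^1$-bundles over $\PP^1$, and $H=A+B$ with $A,B$ pulled back from the two factors. Let $a,b$ be half the relative anticanonical classes of the factors. Then $a^2=b^2=0$, and $X$ has class $-K_Q=2a+2b+2F$. Modulo $\Q F$ we have $A-B=a-b$. On $X$ this gives
\[
(A-B)^2=(a-b)^2(2a+2b+2F)=-4.
\]
But $A-B=H-2B$ is orthogonal to $F$ and has odd $p$-coordinate. Its square is therefore at most $-4M$, a contradiction.
\end{proof}

\subsection{An auxiliary curve}

We choose integers $e$ and $g$ as follows:
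\begin{itemize}
\item For $10\leq M\leq33$ and $M=35,36,38,41$, let $e=3$, and let $g\in\{0,1,2\}$ be congruent to $M+1$ modulo $3$. Then $M+5g\leq41$.
\item For $M=34,37,40,43$, let $e=5$ and $g=3,2,1,0$ respectively.
\end{itemize}
In both cases $Z=(e,(2M+g-1)/e,p)$ is an integral class of square $2g-2$. The classes $F,H,Z$ generate $\Sigma$. By Lemmas \ref{Lem:small}(a) and \ref{Lem:smooth}, we may take $Z$ to be a smooth $\jmath$-invariant curve of genus $g$.

\begin{Lemma}
\label{Lem:Z}
The restriction $H^0(\PP,N)\to H^0(Z,N)$ is surjective. If $V=\bigoplus\OO(k_i)$, then $F$ and all $H-k_iF$ have degree greater than $2g-2$ on $Z$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem:quadrics}, the first claim follows once $h^1(X,D)=0$ for $D=N-Z$. This class has the form $(8-e,m,p)$, and
\[
D^2=\begin{cases}(70-2M-10g)/3\geq-4&\text{if }e=3,\\-4&\text{if }e=5.\end{cases}
\]
If $D^2>0$, then $D$ is nef and big by Lemma \ref{Lem:small}(b). If $D^2\leq0$, then $M\geq25$ and Lemma \ref{Lem:small}(a) applies. So either $D$ is the class of an integral curve, or $D^2=-4$ and $h^0(D)=h^2(D)=\chi(D)=0$. In every case $h^1(D)=0$.

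Clearly $F\cdot Z=e>2g-2$. The class $D_i=H-k_iF$ is effective and its square is divisible by four. Hence $D_i^2\geq0$ by Lemma \ref{Lem:small}(a). From $(eD_i-4Z)^2=-4M$ we get
\[
8e\,D_i\cdot Z\geq4M+32(g-1).
\]
The right hand side exceeds $8e(2g-2)$ because $M>(4e-8)(g-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main} (i)}

Keeping $\PP$ and its involution fixed, we put the pair $Z\subset X$ into an irreducible unirational family in three steps.

\emph{The curve and its line bundles.} The involution is non-trivial on $Z$, and it has fixed points there because $e$ is odd. Since $g\leq3$, the quotient $\bar Z$ is either rational, or elliptic with $b\leq4$ branch points. A linearised line bundle on $Z$ is a pull-back from $\bar Z$, twisted by some of the ramification points. So $Z$ with the linearised bundles $\OO_Z(F)$ and $\OO_Z(H)$ is given, up to discrete choices, by the ordered branch points, a square root of the branch divisor, and two line bundles on $\bar Z$.

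For rational $\bar Z$ these data vary in a rational variety. For elliptic $\bar Z$ they are determined by at most seven points: an origin, one point for each of the three line bundles, and $b-1$ branch points. Smooth plane cubics with at most seven marked points form an irreducible rational variety. In both cases we obtain an irreducible unirational family of the data.

\emph{The embedding.} An equivariant map $Z\to\PP$ is given by two eigensections of $\OO_Z(F)$ and one eigensection of each $\OO_Z(H-k_iF)$. By Lemma \ref{Lem:Z} these bundles are non-special throughout the family. So the sections, with the same eigenvalues as for our given curve, form a vector bundle. We pass to the open subset where they define an embedding and where $H^0(\PP,N)\to H^0(Z,N)$ has maximal rank. It contains the given curve, by the surjectivity in Lemma \ref{Lem:Z} and semicontinuity.

\emph{The equations.} Over this open set, the sections of $N$ vanishing on $Z$ form a vector bundle, which splits into eigenbundles. We choose two eigenvectors with the same eigenvalues as the equations of $X$. Let $\mathcal Q$ be the open set of choices which cut out a smooth surface.

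The variety $\mathcal Q$ is irreducible and unirational, and one of its points gives $X$. Its members are therefore K3 surfaces with a Nikulin involution. The classes $F,H,Z$ and the anti-invariant lattice $E_8(-2)$ are algebraic on all of them. The monodromy fixes $\Sigma$ and preserves $E_8(-2)$, so it acts on $T$ through $\Gamma_1'$. We obtain a period map $\mathcal Q\to\Gamma_1\backslash\DD$, algebraic by Borel's theorem, whose image contains the point of $X$.

Linearised bundles on $\PP^1$ split equivariantly, so only countably many varieties $\mathcal Q$ occur. Their images cover the very general points of $\MM_M$. Hence one of them dominates $\MM_M$, and then also $\EE_M$. \qed

\section{Families of general type}
\label{s:forms}

We turn to parts (ii)--(iv) of Theorem \ref{Thm:main}. Throughout this section $M\geq61$, and $\delta\in\{1,2\}$ is fixed.

\subsection{Pluricanonical forms}

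We use the following result of Gritsenko, Hulek and Sankaran \cite[Thm.~2.1 and proof of Thm.~1.1]{GHS1}, with the complements of Ma \cite[Appendix]{Ma1}, \cite{Ma2}. It applies because $\dim\DD\geq9$ and $-1\in\Gamma_\delta$.

\begin{Proposition}
\label{Prop:GHS}
The variety $\Gamma_\delta\backslash\DD$ has a projective toroidal compactification with canonical singularities. Let $G$ be a modular form of weight $9k$ and character $\det^k$ for $\Gamma_\delta$. Assume that $G$ vanishes to order at least $k$ along the mirrors of all reflections in $\Gamma_\delta$ and along all boundary divisors. Then $G$ defines a holomorphic $k$-canonical form on a resolution.
\end{Proposition}

Orders along the boundary are computed as follows. At a zero-dimensional cusp, expand $G=\sum a(\nu)e^{2\pi i\,\nu\cdot z}$ with respect to the lattice of translations in $\Gamma_\delta$. A boundary divisor belongs to a primitive vector $\sigma$ of this lattice in the closed positive cone. The order of $G$ along it is the least value of $\nu\cdot\sigma$ with $a(\nu)\neq0$. If $\sigma^2>0$, this order is positive as soon as $a(0)=0$. If $\sigma^2=0$, it is the order of the Fourier--Jacobi expansion at the corresponding one-dimensional cusp.

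All these translations lie in $\Gamma'_\delta$. Indeed they satisfy $(g-1)^3=0$, so they cannot act as $-1$ on a cyclic group of order $4M/\delta>8$. Thus forms for $\Gamma'_\delta$ with character $\det$ have integral orders along the boundary.

\subsection{A Borcherds product of weight eight}

Write the vectors of $\Z^{1,9}$ as $(d;m_1,\dots,m_9)$, with square $d^2-\sum m_i^2$. Let $L_1$ be the even sublattice. It has discriminant $-4$. Its dual consists of the vectors with all coordinates in $\Z$ or all in $\frac12+\Z$, and the latter have even square. Put
\[
L=L_0+L_1\cong2U+E_8(-2)+D_8(-1).
\]
This lattice has signature $(2,18)$ and discriminant group $(\Z/2\Z)^{10}$, and $L^\vee(2)$ is even. By a \emph{root} we mean a vector $r\in L$ with $r^2=-2$, or with $r^2=-4$ and $r\in2L^\vee$. These are exactly the primitive negative vectors whose reflections $\sigma_r$ preserve $L$.

The Borcherds lift associated with $\eta(\tau)^{-8}\eta(2\tau)^{-8}$ is a holomorphic modular form $\Psi$ of weight $8$ for $O^+(L)$, with a character. Its divisor is the sum of the mirrors of the roots, each with multiplicity one. See \cite[Thm.~13.3]{Bo}, and the genus $II_{18,2}(2_{II}^{+10})$ in \cite{Sch}.

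The character is $\det$. Indeed, it takes the value $-1$ on all $\sigma_r$. By \cite[Cor.~1.8]{GHS2}, $\det$ is the only non-trivial character of the subgroup acting trivially on $L^\vee/L$. The quotient $O^+_{10}(\mathbb F_2)$ by this subgroup is generated by the reflections in roots of square $-4$.

The roots in $L_1$ give the reflection group of $\Z^{1,9}$. By \cite{V}, a fundamental chamber is cut out by the ten inequalities
\begin{equation}
\label{eq:chamber}
m_1\geq m_2\geq\dots\geq m_9\geq0,\qquad d\geq m_1+m_2+m_3.
\end{equation}
Let $s\in\{0,1\}$. We say that $h\in L_1$ has \emph{type $s$} if it is primitive, satisfies
\[
h^2=4M,\qquad h\cdot L_1=\delta\Z,
\]
and fulfils \eqref{eq:chamber} with exactly $s$ equalities.

Such a vector embeds $T$ primitively into $L$. The complement $K=h^\perp\subset L_1$ has $|\disc K|=16M/\delta^2$. It contains no root if $s=0$, and a single pair $\pm\alpha$ if $s=1$. The projection of $L$ to $T^\vee$ is $L_0+\Z\,\delta h/4M$. So $\Gamma_\delta'$ extends to $L$, acting trivially on $K$. Hence the quasi pull-back
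\[
\Psi_h=\Psi|_\DD\quad(s=0),\qquad \Psi_h=\frac{\Psi(\omega)}{\alpha\cdot\omega}\Big|_\DD\quad(s=1)
\]
is a non-zero modular form of weight $8+s$ and character $\det$ for $\Gamma_\delta'$. It vanishes on $r^\perp\cap\DD$ for every root $r\notin K$.

\subsection{The ramification divisor}

\begin{Lemma}
\label{Lem:ram}
The form $\Psi_h$ vanishes on the mirror of every reflection in $\Gamma_\delta$.
\end{Lemma}

\begin{proof}
Let $r\in T$ be primitive with $r^2=-2n<0$ and $\sigma_r\in\Gamma_\delta$. If $\sigma_r\in\Gamma_\delta'$, then $\sigma_r$ preserves $L$. So $r$ is a root and we are done. Assume from now on that $g=-\sigma_r$ lies in $\Gamma_\delta'$. As $T$ has rank $11$, we have $\det g=1$. For $s=1$ the weight is odd, so $\Psi_h\circ\sigma_r=-\Psi_h$, and the claim follows.

Let $s=0$. It suffices to find a $(-2)$-vector in the negative-definite lattice
\[
R=L\cap(\Q r+K_\Q)
\]
of rank $10$. Such a vector is not in $K$, and its mirror meets $\DD$ in $r^\perp$.

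Write $r=cx+kh$ with $x\in L_0$ primitive and $\gcd(c,k)=1$. Since $\sigma_r$ preserves $T$, we have $cx/n\in L_0^\vee\subset\frac12L_0$, so $n$ divides $2c$. Distinguishing the parity of $k$, we see that $\gcd(n,\delta k)\leq2$. The condition $g\in\Gamma_\delta'$ reads
\[
\frac{\delta h}{2M}+\frac{\delta k}{n}\,r\in T.
\]
Hence $\delta k/n$ has exact denominator $2M/\delta$. In particular $n\leq4M$.

Choose $z\in L_1$ with $z\cdot h=\delta$. Then $z+gz$ lies in $R$, and its projection to $\Q r$ is $-(\delta k/n)r$. So $\Z r+K$ has index at least $2M/\delta$ in $R$, and
\[
|\disc R|\leq2n\cdot\frac{16M}{\delta^2}\cdot\frac{\delta^2}{4M^2}\leq32.
\]
The Hermite constants satisfy $\gamma_8=2$ and Mordell's inequality $\gamma_m^{m-2}\leq\gamma_{m-1}^{m-1}$ (see \cite{Ca}). Thus $\gamma_{10}\leq2^{9/7}$, and $R$ has a non-zero vector $y$ with $|y^2|\leq2^{9/7}\cdot32^{1/10}<4$. Since $R$ is even, $y^2=-2$.
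\end{proof}

\subsection{The boundary}

The form $\Psi$ has singular weight, so it is not a cusp form. The next lemma shows that a vector of type $1$ makes up for any vanishing which is missing in type $0$.

\begin{Lemma}
\label{Lem:cusp}
Let $h'$ have type $1$. Then $\Psi_{h'}$ has order at least one along every boundary divisor. If moreover $h$ has type $0$, then $\Psi_h\Psi_{h'}$ has order at least two along every boundary divisor.
\end{Lemma}

\begin{proof}
If a root $r$ is orthogonal to an isotropic line or plane, then $\Psi$ vanishes at the corresponding cusp, because $\Psi\circ\sigma_r=-\Psi$. This applies to every primitive isotropic line $I\subset L$. Indeed $I^\perp/I$ is even of signature $(1,17)$, with discriminant group of length at most $10$. So it contains $U$ by \cite[Cor.~1.13.5]{N}, and hence a $(-2)$-vector.

Let $J=\langle e_1,e_2\rangle$ be a primitive isotropic plane in $T$. The maps
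\[
E_u(x)=x+u\bigl((x\cdot e_1)e_2-(x\cdot e_2)e_1\bigr)
\]
form the centre of the unipotent radical of its stabiliser. In the usual coordinates $(\tau,z,w)$, with $z\in(J^\perp/J)_\C$ and $J^\perp$ taken in $L$, the map $E_u$ translates $w$ by $u$. We have the Fourier--Jacobi expansion
\[
\Psi=\sum_{t\geq0}\phi_t(\tau,z)\,e^{2\pi itw}.
\]
The quasi pull-back is formed term by term, so it does not lower the order in $w$. For the embedding given by $h'$, the root $\alpha$ lies in $J^\perp$, so $\phi_0=0$. Every isotropic line of $T$ lies in an isotropic plane. Thus $\Psi_{h'}$ is a cusp form, which is the first claim.

As $\Psi_h$ vanishes at all zero-dimensional cusps, the second claim only has to be checked for the planes $J$. Put
\[
\ell=\dim_{\mathbb F_2}(J\cap2L^\vee)/2J.
\]
This number is the same for both embeddings, since $T\cap2L^\vee=2L_0^\vee+\Z\,2h/\delta$ depends only on $\delta$.

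If $\ell=0$, then $L\to\operatorname{Hom}(J,\Z)$ is surjective. So $J$ lies in a summand $2U$ of $L$, and $SL(J)$ lifts to $SO^+(L)$. The boundary value $\phi_0$ is then a cusp form of weight $8$ for $SL_2(\Z)$, hence zero. If $\ell=2$, the same argument applies to the plane $\frac12J$ in the even lattice $L^\vee(2)$, which has the same orthogonal group. In these two cases both factors have order at least one.

Let $\ell=1$, and take $e_2\in2L^\vee$. Then $e_1\cdot L=\Z$, so $E_u$ preserves $L$ only for $u\in\Z$. It therefore suffices to show that $\phi_t=0$ for $t<2$ in the embedding given by $h'$.

Suppose $\phi_t\neq0$. Fix a general $\tau$, and restrict $\phi_t$ to a general line $z_0+\zeta\alpha$. By invariance under Eichler transvections, we get a theta function of $\zeta$ with $t|\alpha^2|$ zeroes modulo $\Z+\tau\Z$. The mirrors of roots in $J^\perp$ are invariant under all $E_u$, so $\phi_t$ vanishes on each of them. If $\alpha^2=-2$, then $\alpha+j$ is a root for all $j\in J$, and these mirrors account for $4$ zeroes. If $\alpha^2=-4$, then $\alpha+j$ is a root for $j$ in the sublattice $J\cap2L^\vee$ of index two, which accounts for $16/2=8$ zeroes. In both cases $t\geq2$.
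\end{proof}

\begin{Proposition}
\label{Prop:crit}
If there is a vector of type $1$, then $\Gamma_\delta\backslash\DD$ has positive geometric genus. If there are vectors of both types, then it is of general type.
\end{Proposition}

\begin{proof}
By Lemmas \ref{Lem:ram} and \ref{Lem:cusp}, Proposition \ref{Prop:GHS} applies to $\Psi_{h'}$ with $k=1$. Now let $k$ be even, and let $G$ be any modular form of weight $k$ with trivial character. Then $(\Psi_h\Psi_{h'})^kG$ has weight $18k$. By the same lemmas it vanishes to order at least $2k$ along all mirrors and boundary divisors. So it defines a $2k$-canonical form. The dimension of the space of forms $G$ grows like $k^9$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main} (ii) and (iii)}

Here $\delta=1$. The table lists vectors $(d;m_1,\dots,m_9)$ of square $4M$, where the $m_i$ are to be put in decreasing order.

\begin{center}
\small
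\begin{tabular}{ccllc}
\hline
$s$ & $d$ & $m_1,\dots,m_9$ & $M$ & step\\
\hline
1 & 22 & $8,7,\dots,1$ and one of $6,4,2,0$ & $61,66,69,70$ & 7\\
1 & 24 & $8,7,6,6,5,4,3,2,1$ & $84$ & 8\\
1 & 25 & $9,8,\dots,1$ with $i$ replaced by $j$: & & \\
 & & \quad $(i,j)=(1,7),(3,7),(2,6),(5,7)$ & $73,75,77,79$ & 8\\
 & & \quad $(i,j)=(4,6),(2,4),(2,0)$ & $80,82,86$ & 8\\
\hline
0 & 25 & $9,8,\dots,1$ & $85$ & 8\\
0 & 28 & $10,9,\dots,1$ without one of $1,3,5,7$ & $100,102,106,112$ & 9\\
0 & 29 & $12,9,7,6,5,4,3,2,1$ & $119$ & --\\
0 & 31 & $11,10,\dots,1$ without $i$ and $j$: & & \\
 & & \quad $(i,j)=(1,2),(2,3),(1,4),(3,4),(2,5)$ & $115,117,118,120,121$ & 10\\
 & & \quad $(i,j)=(1,6),(4,5),(5,6),(3,8),(5,8)$ & $123,124,129,132,136$ & 10\\
\hline
\end{tabular}
\end{center}

Each vector fulfils \eqref{eq:chamber} with exactly $s$ equalities, and has $m_1>m_2$. Two of the entries $m_2,\dots,m_9$ differ by one. So the vector is primitive with $h\cdot L_1=\Z$, and it has type $s$. Adding $(1;1,0,\dots,0)$ preserves these properties and raises $M$ by $(d-m_1)/2$, the step shown in the last column.

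For $s=1$, the eight values with step $8$ represent all residues modulo $8$. They give every $M\geq79$. The first row gives the nine further values in (ii).

For $s=0$, the ten values with step $10$ represent all residues modulo $10$. They give every $M\geq127$. Together with the other rows they also give the smaller values in (iii). Since all of these exceed $79$, Proposition \ref{Prop:crit} and Lemma \ref{Lem:periods} complete the proof. \qed

\subsection{Proof of Theorem \ref{Thm:main} (iv)}

Here $\delta=2$. We look for $h=2u$, where $u\in L_1^\vee\setminus L_1$ is primitive and $u^2=M$. Let $s\in\{0,1\}$. Put $\varepsilon=1$ if $M$ is odd and $\varepsilon=\frac12$ if $M$ is even. Fix a large prime $c$, and numbers $x_1,x_2,x_3\in\varepsilon+\Z$ within distance one of $c/3,c/4,c/5$. For $m\in\varepsilon+\Z$ with $m>c$ and integers $0<i_j<\sqrt{8c}$, consider
\[
u=(m+c;\ m,\ x_1+i_1,\ x_1-i_1,\ x_2+i_2,\ x_2-i_2,\ x_3+i_3,\ x_3-i_3,\ \varepsilon+2-2s,\ \varepsilon).
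\]
For large $c$, this vector fulfils \eqref{eq:chamber} with exactly $s$ equalities. It is primitive in $L_1^\vee$, because the coprime integers $c$ and $2i_1$ are differences of its coordinates. Its square has the parity of $M$, and $u\notin L_1$. Finally
\[
u^2=2cm-2(i_1^2+i_2^2+i_3^2)+\text{const}.
\]
Every residue modulo $c$ has a positive representative below $8c$ which is congruent to $3$ modulo $8$, and hence is a sum of three odd squares. Therefore $u^2$ takes every sufficiently large value of the given parity. So vectors of both types exist for large $M$, and $\EE_M$ is of general type by Proposition \ref{Prop:crit} and Lemma \ref{Lem:periods}. \qed

\end{document}
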